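\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\np}{\medskip\noindent}
\newcommand{\point}{\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On infinite generalized root systems and Kostant roots of Kac--Moody superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite irreducible generalized root systems of rank at least two are known to be Kostant root systems. We extend this theorem to bilinear forms of arbitrary signature: apart from one explicit affine family, every irreducible $5$-spherical generalized root system consists of the real Kostant roots of a Kac--Moody superalgebra. Without assuming that a form exists, we also classify the infinite Weyl groupoids of rank at least six whose proper residues are finite. They are all affine, so Lann\'er's bound for compact hyperbolic Coxeter groups holds for Weyl groupoids. This classification fails in rank five.
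\end{abstract}
\maketitle

\section{Introduction}

\np
\point {\bf Background.}
Restricting the roots of a simple Lie algebra to the center of a Levi subalgebra produces a {\it Kostant root system}. Such a system may have few symmetries, yet it has bases and unbroken root strings, \cite{Ko}. Dimitrov and Fioresi carried this theory over to Lie superalgebras in \cite{DF1}. In \cite{DF2} they turned its main properties into the axioms of a {\it generalized root system} and conjectured that, in rank at least two, the axioms have no other irreducible models. Cuntz and M\"uhlherr proved the conjecture in \cite{CM}, using the classification of finite Weyl groupoids by Cuntz and Heckenberger, \cite{CH2}, \cite{C1}.

\np
Kostant's construction also applies to Kac--Moody algebras, where it yields infinite Weyl groupoids, see \cite{BH}, \cite{IW}, \cite{DG}. This paper concerns the converse: which infinite systems arise in this way? Cuntz, M\"uhlherr, and Weigel attached a Tits cone to every Weyl groupoid with a root system, \cite{CMW}. The classification of the affine ones, whose cone is a half-space, is proposed in \cite{C2} as a first step towards classifying infinite dimensional Nichols algebras. A special class in rank three is determined there.

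\np
\point {\bf Root sets and generalized root systems.}
Let $V$ be a finite dimensional real vector space. A {\it base} of $R\subset V$ is a basis $B\subset R$ of $V$ in which every element of $R$ has integer coordinates of one sign.

\begin{definition}
A {\it root set} of rank $\dim V$ is a set $R\subset V\setminus\{0\}$ with $R\cap\RR\al=\{\pm\al\}$ for $\al\in R$, together with a nonempty family of bases (the only bases considered from now on) such that:
\begin{enumerate}
\item[(i)] for every base $B$ and $\al\in B$, replacing $\al$ by $-\al$ among the positive roots gives the positive roots of another base, said to be obtained by {\it crossing} $\al$;
\item[(ii)] any two bases are connected by a sequence of crossings;
\item[(iii)] every root belongs to a base.
\end{enumerate}
The {\it residue} of $I\subset B$ is $R_I:=R\cap\langle I\rangle$. We call $R$ {\it $k$-spherical} if all its residues of rank at most $k$ are finite.
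\end{definition}

\np
Root sets are exactly the sets of real roots of Weyl groupoids with root systems, \cite{CMW}. Crossing $\al$ replaces each other $\be\in B$ by $\be+c\al$, where the {\it Cartan integer} $c$ is maximal with $\be+c\al\in R$. The roots $\al,\be$ are {\it adjacent} if $c>0$. This relation is symmetric and defines the diagram of $B$. An edge is {\it simple} if both its Cartan integers equal $1$. The root set is {\it irreducible} if one, equivalently every, diagram is connected, \cite{CH1}.

\begin{definition}
Let $V$ carry a symmetric bilinear form of any signature. Let $R$ contain a root set $R^\circ$ and consist of nonzero integer multiples of its elements. We call $R$ a {\it $k$-spherical generalized root system} (GRS) if, whenever $I$ is a subset of a base with $|I|\leq k$, the set $R_I$ is finite, the form is positive definite on $\langle I\rangle$, and all $\al,\be\in R_I$ satisfy
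\begin{equation}\label{ax}
\begin{aligned}
(\al,\be)<0&\ \Longrightarrow\ \al+\be\in R\cup\{0\},\\
(\al,\be)>0&\ \Longrightarrow\ \al-\be\in R\cup\{0\},\\
(\al,\be)=0&\ \Longrightarrow\ (\al+\be\in R\iff\al-\be\in R).
\end{aligned}
\end{equation}
\end{definition}

\np
For $k\geq\dim V$ this is the notion of \cite{DF2}, with the zero root omitted. Two systems are {\it equivalent} if a linear isomorphism maps one onto the other.

\np
There are two sources of examples. First, let $\Gamma$ be the set of simple roots of a symmetrizable Kac--Moody superalgebra without isotropic simple roots, \cite{Ka}. Its real roots are the Weyl conjugates of the simple roots and of the doubles of the odd simple roots. Let $J\subset\Gamma$ be of finite type and let $\pi$ be the orthogonal projection onto $J^\perp$. The images of real roots which are nonzero multiples of an element of $\pi(\Sigma)$, for some Weyl conjugate $\Sigma\supset J$ of $\Gamma$, are the {\it real Kostant roots}. We denote their set by $\Gamma/J$. If $J\cup\{\al\}\subset\Sigma$ is of finite type, then crossing $\pi(\al)$ in $\pi(\Sigma\setminus J)$ gives another base of this form, and all such bases are connected in this way, \cite{BH}, \cite{IW}. For $\Gamma$ of finite type, $\Gamma/J$ is the whole Kostant root system and is a GRS, \cite{DF2}.

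\np
Second, let $V$ have the basis $x_1,\dots,x_n,\de$, where $n\geq4$. The {\it classical affine family} $\cC_n$ consists of the sets
\[
\{\pm x_i\pm x_j+k\de \mid i\neq j,\ k\in\ZZ\}\cup\pm T_0\cup\pm T_1,
\]
where, independently for $\epsilon=0,1$, the set $T_\epsilon$ is either all of $\{x_i+\frac k2\de\mid 1\leq i\leq n,\ k\in\epsilon+2\ZZ\}$ or an arbitrary subset of $\{2x_i+k\de\mid 1\leq i\leq n,\ k\in\epsilon+2\ZZ\}$. This family is uncountable.

\np
\point {\bf Main results.}
The first theorem is the Kac--Moody form of the conjecture of Dimitrov and Fioresi. Nothing is assumed about the signature or the Tits cone.

\begin{theorem}\label{main1}
Let $R$ be an irreducible $5$-spherical GRS of rank $n+1\geq2$. Then either $R$ is equivalent to the set $\Gamma/J$ of real Kostant roots of a Kac--Moody superalgebra, or $R^\circ$ belongs to $\cC_n$.

If $R^\circ$ is infinite, is not of type $A_n^{(1)}$, and is not in $\cC_n$, then the equivalence can be chosen to preserve the form up to a scalar, with $|J|\leq3$, and with $\Gamma$ containing $E_6$ and being even and simply laced except at its leaves.
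\end{theorem}

\np
The second theorem needs no form. It determines the minimal infinite Weyl groupoids of rank at least six.

\begin{theorem}\label{main2}
Let $R$ be an infinite irreducible $n$-spherical root set of rank $n+1\geq6$. Then $R$ is equivalent to one of the following:
\begin{enumerate}
\item[(i)] the set of real roots of $A_n^{(1)}$;
\item[(ii)] a member of $\cC_n$;
\item[(iii)] one of the thirteen sets $(E_l^{(1)}/J)^\circ$, where $l\in\{6,7,8\}$, $J\subset E_l$, and $n=l-|J|\geq5$.
\end{enumerate}
In particular, the Tits cone of $R$ is a half-space.
\end{theorem}

\np
Thus there are no compact hyperbolic Weyl groupoids of rank greater than five, which is the bound found by Lann\'er for Coxeter groups, \cite{L}. Theorem \ref{main2} also solves the problem of \cite{C2} for affine Weyl groupoids of rank at least six with bounded alcoves. Both consequences fail in rank five, see Section \ref{five}. We do not know whether Theorem \ref{main1} holds for $3$-spherical or $4$-spherical systems.

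\np
\point {\bf Approach.}
We reconstruct a system from its finite residues, in the spirit of \cite{T}. The classification of these residues, which is computer assisted, is taken as known. If they are all classical, we follow coordinates through crossings, much as in the treatment of large ranks in \cite{CH2}. Otherwise we choose a residue $E_l/J$ with $l$ maximal. Its subsystem $E_{l-1}/J$ is rigid: there is almost no choice in how a neighboring simple root is attached to it. Crossing a more distant simple root cannot alter this attachment, and so the crossing is forced to be a reflection. This produces $\Gamma$. We then compare $R$ with $\Gamma/J$, using the form for Theorem \ref{main1} and an affine Weyl group for Theorem \ref{main2}.

\np
\point {\bf Structure and contents.}
Section \ref{finite} studies finite residues, and Section \ref{classical} treats root sets whose finite residues are classical. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{five} contains the examples in rank five.

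\np
\point {\bf Notation and conventions.}
\begin{itemize}
\item[-] The {\it norm} of $\al$ is $|\al|^2=(\al,\al)$. Two roots are {\it strongly orthogonal} if neither their sum nor their difference is a root or zero.
\item[-] The nodes of $J$ are {\it black} and the other nodes of $\Gamma$ are {\it white}. White nodes are identified with their images in $\Gamma/J$.
\item[-] We number $E_l$ as in \cite{B}: $\al_1,\al_3,\al_4,\dots,\al_l$ is a path and $\al_2$ is joined to $\al_4$. We put $E_5=D_5$ and $E_4=A_4$.
\item[-] A subset of a base is said to have the type of its residue. A {\it window} is a connected subset with five elements. A {\it neighbor} of a subset is a simple root outside it which is adjacent to one of its elements.
\end{itemize}

\section{Finite residues}\label{finite}

\np
\point {\bf The classification.}
The quotients of root systems of types $A$ and $D$ are called {\it classical}. They are $A_k$ and, for $H\subset\{1,\dots,k\}$,
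\[
D_k^H=\{\pm x_i\pm x_j\mid i\neq j\}\cup\{\pm2x_i\mid i\in H\},\qquad BC_k^H=D_k^H\cup\{\pm x_i\}.
\]

\begin{theorem}[\cite{CH2}, \cite{C1}, {\cite[Theorem 1.1 and Table 1]{CM}}]\label{list}
Every finite irreducible root set of rank at least $4$ is equivalent to some $(\Gamma/J)^\circ$, and every finite irreducible GRS of rank at least $2$ to some $\Gamma/J$, with $\Gamma$ of type $ADE$. If $l-|J|\geq4$, then $(E_l/J)^\circ$ is not classical and determines its multiples. It also determines $l$ and the conjugacy class of $J$, except that $E_7/\{\al_2,\al_5,\al_7\}$ and $E_8/D_4$ both give $F_4$.
\end{theorem}

\np
We call $E_l/J$ {\it exceptional} if its rank is at least $5$. Then $|J|\leq3$, so its residues of rank two are classical. Hence the Cartan integers in a finite window are at most $2$. Two white nodes are adjacent exactly when they are joined directly or through a black component. Hence the diagram of a finite residue has no induced cycle of length at least $4$.

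\np
We will use the {\it two-out-of-three rule} of \cite{DGOPW}: if four roots $\ga_i$ of a finite GRS span a space of dimension $3$ and have sum zero, then at least two of $\ga_1+\ga_2$, $\ga_1+\ga_3$, $\ga_1+\ga_4$ are roots. Indeed, if the first two are not, then \eqref{ax} gives $0\leq(\ga_1+\ga_4,\ga_2+\ga_3)=-|\ga_1+\ga_4|^2$.

\np
\point {\bf Charts.}
Let $I$ be connected and classical, not of type $A$, with $k=|I|\geq4$. A {\it chart} of $I$ is a choice of $x_1,\dots,x_k$ as above for which $I$ consists of
\[
\be_i=x_i-x_{i+1}\quad(i<k),\qquad \be_k\in\{x_k,\ 2x_k,\ x_{k-1}+x_k\}.
\]
We call $\be_1$ the {\it tip}. In the first two cases the diagram is a path, whose first three nodes are of type $A$ and whose last three are not. In the third case it ends in a fork or a triangle. Consequently the tip does not depend on the chart unless the diagram is $D_4$, and the tip determines the chart up to the sign of $x_k$.

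\np
Let $k\geq5$ and delete a node so that $I$ stays connected. Either the node is the tip and the rest is not of type $A$, or the node is $\be_k$ in one of the charts and the rest is of type $A$.

\begin{lemma}\label{tip}
Let $I$ be as above, with diagram different from $D_4$, and let $\om$ be a neighbor such that $I\cup\{\om\}$ has finite residue. If $I\cup\{\om\}$ is classical, then $\om$ is its tip and is joined only to $\be_1$, by a simple edge. Otherwise $\om$ is adjacent to $\be_{k-1}$ or $\be_k$.
\end{lemma}

\begin{proof}
The classical case follows from the remarks above. Otherwise the residue is $E_l/J$. By Theorem \ref{list}, $I$ is the set of white nodes of a component of type $D$ of $E_l\setminus\{\om\}$. In all five cases ($D_5\subset E_6$, $D_6$ and $D_5A_1\subset E_7$, $D_7$ and $D_5A_2\subset E_8$) the node $\om$ is joined to a spinor node of that component. If this node is white, it is $\be_{k-1}$ or $\be_k$. If it is black, its black component is joined to one of them.
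\end{proof}

\np
\point {\bf Exceptional systems.}
Give the roots of $E_l$ norm $2$; we call the resulting form on $E_l/J$ {\it standard}. The {\it long} roots of $E_l/J$ are those of norm $2$. They form the root system $\Phi$ of roots of $E_l$ orthogonal to $J$. If $\al\in\Phi$, then $(\be,\al)\in\{0,\pm1\}$ for all roots $\be\neq\pm\al$. The roots orthogonal to $\al$ are strongly orthogonal to it and span a hyperplane.

\np
For each of the thirteen exceptional systems $\Phi$ has full rank. In rank at least $6$ it is irreducible: it is $E_l$ for $J=\emptyset$, and $D_6,E_7,E_6,D_6$ for $E_7/A_1$, $E_8/A_1$, $E_8/A_2$, $E_8/2A_1$. In rank $5$ the branching of the adjoint representation gives the following table. Here $\Lambda=\Lambda_v\cup\Lambda_s\cup\Lambda_c$ is the union of the three minuscule orbits of $D_4$, and $f\perp\Lambda$ has norm $\frac12$.
\[
\begin{array}{l|l|l|l}
 & \Phi & \text{other roots} & \text{their norms}\\ \hline
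E_6/A_1 & A_5 & \text{orbit of }\varpi_3 & 3/2\\
E_7/A_2 & A_5 & \text{orbits of }\varpi_2,\varpi_4 & 4/3\\
E_7/2A_1 & D_4\cup\{\pm2f\} & \Lambda_v,\ (\Lambda_s\cup\Lambda_c)\pm f & 1,\ 3/2\\
E_8/A_3 & D_5 & \text{all minuscule weights} & 1,\ 5/4\\
E_8/A_2A_1 & A_5 & \text{all minuscule weights} & 5/6,\ 4/3,\ 3/2\\
E_8/3A_1 & D_4\cup\{\pm2f\} & \pm f,\ \Lambda,\ \Lambda\pm f & 1/2,\ 1,\ 3/2
\end{array}
\]

\np
We say that $J\subset E_l$ is in {\it good position} in the following cases:
\begin{itemize}
\item[-] $J=\emptyset$;
\item[-] $l=6$ and $J=\{\al_4\}$;
\item[-] $l\geq7$, $J\subset\{\al_2,\dots,\al_{l-2}\}$, and $J$ meets $\{\al_2,\al_3\}$.
\end{itemize}
Every exceptional system has a base with $J$ in good position. More precisely, a subset $J\subset E_{l-2}$ with $|J|\leq l-5$ is conjugate under $W(E_{l-2})$ to one in good position. Indeed, its class is determined by its type, except for the two classes of $2A_1$ in $D_5$, which contain $\{\al_3,\al_5\}$ and $\{\al_2,\al_5\}$. In good position, Lemma \ref{tip} applies to the white nodes of $D_{l-1}=E_l\setminus\{\al_1\}$, with $\be_1=\al_l$ and $\be_2=\al_{l-1}$.

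\np
The next lemma says that the black nodes can be recovered from the root set.

\begin{lemma}\label{unique}
Let $m\in\{6,7\}$ and $J\subset E_6\subset E_m$ with $|J|\leq m-4$. Let $\Gamma'$ be connected of type $ADE$. An equivalence $(E_m/J)^\circ\to(\Gamma'/J')^\circ$ which maps white nodes to white nodes comes from an isomorphism of diagrams $E_m\to\Gamma'$ mapping $J$ to $J'$.
\end{lemma}

\begin{proof}
Bases of a quotient correspond bijectively to bases containing $J$, \cite{DF1}. By Theorem \ref{list}, it therefore suffices to lift an automorphism $\psi$ of $K=E_m/J$ to an automorphism of $E_m$ preserving $J$.

Consider the functionals $\varphi$ with $\varphi(K)=\{0,\pm1,\pm2\}$ whose kernel is spanned by roots and which take the value $2$ on exactly one root $\al$. Such a functional is the coefficient of a white node in some base. All factors of the corresponding Levi subalgebra which act nontrivially in degree $2$ must be black. Unless $\varphi$ is the pairing with the highest root, there is such a factor, of type $A_4$, $A_6$, or $D_5$. Since $|J|\leq3$, these functionals are precisely the $(\cdot,\al)$ with $\al\in\Phi$. Hence $\psi$ preserves $\Phi$, and $(\psi\be,\psi\al)=(\be,\al)$ for $\be\in K$, $\al\in\Phi$. Moreover, $\dim\Phi^\perp\leq1$: for $E_6/A_2$, $E_6/2A_1$, $E_7/A_3$, $E_7/A_2A_1$, $E_7/3A_1$ the type of $\Phi$ is $2A_2$, $A_3$, $A_3A_1$, $A_3$, $4A_1$. As $\psi$ has finite order, it is an isometry.

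We finish by gluing lattices. Let $Q$ be the root lattice of $E_m$, let $L=\pi(Q)$, and let $Q_J\subset P_J$ be the root and weight lattices of $J$. Modulo $2$, the nonzero classes of $P_J/Q_J$ have norms among $\frac12,\frac23,\frac34,1,\frac76,\frac32$, while a weight of $E_6$ outside its root lattice has norm $\frac43$. So all weights of $E_6$ in $\langle J\rangle$ lie in $Q_J$. Dually, $Q$ projects onto $P_J$. Thus
\[
Q=\{\ga+\lambda\in L\oplus P_J\mid\chi(\ga)=\lambda+Q_J\}
\]
for a surjection $\chi:L\to P_J/Q_J$ with kernel $\{\ga\mid(\ga,L)\subset\ZZ\}$. Therefore $\psi$ induces an automorphism of $P_J/Q_J$ preserving norms modulo $2$. For each possible type of $J$, such an automorphism comes from a diagram automorphism $\sigma$ of $J$. Then $\psi\oplus\sigma$ is an isometry of $Q$ and is the required lift.
\end{proof}

\begin{proposition}\label{nbr}
Let $R$ be a $k$-spherical root set, $k\geq5$, all of whose exceptional residues of rank $k$ are quotients of $E_{l'}$ with $l'\leq l$. Let $J\subset E_l$ be in good position, $|J|=l-k$. Suppose that a subset $U$ of a base is identified, together with its residue, with the white nodes of $E_{l-1}/J$, and let $\om$ be a neighbor of $U$. Then the residue of $U\cup\{\om\}$ is the quotient by $J$ of the diagram of type $E_l$ obtained by joining $\om$ to
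\[
\al_7\quad(l=8),\qquad\al_1\text{ or }\al_6\quad(l=7),\qquad\al_2\text{ or }\al_5\quad(l=6),
\]
or else $l=6$ and $\al_1$ is the only element of $U$ adjacent to $\om$.
\end{proposition}

\begin{proof}
If $l\geq7$, then $U$ is not classical, so the residue is some $E_{l'}/J'$ with $l'\leq l$. By Lemma \ref{unique}, the component of $E_{l'}\setminus\{\om\}$ containing $U$ is $E_{l-1}$, with the given black nodes. Hence $l'=l$ and there is no other component. If $l=6$, the classical case is Lemma \ref{tip}. Otherwise $U$ comes from $D_5\subset E_6$. Its black node, if there is one, is the branch node, because $U$ then contains a triangle.
\end{proof}

\section{Root sets with classical residues}\label{classical}

\np
We first check that the members of $\cC_n$ are $n$-spherical root sets. View them as functions on the affine space $\de=1$. The hyperplanes $\pm x_i\pm x_j\in\ZZ$ and $2x_i\in\ZZ$ cut this space into simplices $\frac12>x'_1>\dots>x'_n>0$, where $x'$ is obtained from $x$ by a signed permutation and an integral translation. If the wall $x_n'=0$ or $x'_1=\frac12$ is absent, the simplex merges with its mirror image in that wall. Each resulting region is a simplex with walls
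\begin{equation}\label{cb}
\begin{gathered}
x'_i-x'_{i+1}\quad(1\leq i<n),\qquad \text{one of }\ x'_n,\ 2x'_n,\ x'_{n-1}+x'_n,\\
\text{one of }\ \tfrac\de2-x'_1,\ \de-2x'_1,\ \de-x'_1-x'_2 .
\end{gathered}
\end{equation}
These roots form a basis of the lattice generated by all roots, as required.

\np
The exception in Theorem \ref{main1} does occur. Let the $x_i$ be orthogonal with norms $1,\frac12,\dots,\frac12$, and let $\de$ be in the radical. Taking all $2x_i+k\de$ with $i>1$ and any set of roots $2x_1+k\de$ gives uncountably many GRSs.

\begin{lemma}\label{e6}
Assume that all windows of a $5$-spherical root set are classical. Then a subset of a base with Cartan matrix $E_6$ has residue $E_6$.
\end{lemma}

\begin{proof}
Each connected triple lies in one of the two windows with diagram $D_5$ and omits a leaf of its fork, so it is of type $A_3$. The Cartan integers after a crossing are computed in residues of rank three. Hence the Cartan matrix stays $E_6$, and all crossings are Weyl reflections.
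\end{proof}

\begin{proposition}\label{cl}
An infinite irreducible $5$-spherical root set without exceptional residues is of type $A_n^{(1)}$ or belongs to $\cC_n$.
\end{proposition}

\begin{proof}
Among all subsets of all bases, choose one, $N$, with infinite residue and of least size $n+1$. It is connected, $n\geq5$, and every smaller connected subset is classical. By Lemma \ref{e6}, the Cartan matrix $E_6$ does not occur.

\np
{\it Step 1.} Let $I=\{\be_1,\dots,\be_n\}$ be a subset of a base with a chart $x$, let $\be_0$ be a neighbor, and put $I'=\{\be_0,\dots,\be_{n-1}\}$. We claim that $\be_0$ is adjacent to none of $\be_3,\dots,\be_n$, and that one of the following holds:
\begin{itemize}
\item[-] ({\it open case}) $I'$ is of type $A$, with $\be_0=x_0-x_1$;
\item[-] ({\it closed case}) $I'$ has the chart $y_i=\frac\de2-x_{n+1-i}$ for some vector $\de$.
\end{itemize}

Suppose that $\be_0$ is a neighbor of $I\setminus\{\be_1\}$. Then it is the tip of $\{\be_0,\be_2,\dots,\be_n\}$. So in this set it is joined only to $\be_2$, unless $n=5$, the diagram of $I\setminus\{\be_1\}$ is $D_4$, and $\be_0$ is joined to $\be_4$ or $\be_5$. The latter gives an induced $5$-cycle or the Cartan matrix $E_6$, and is excluded. This proves the first assertion, and shows that $I'\setminus\{\be_1\}$ is of type $A$ whenever it is connected. The set $I'\setminus\{\be_0\}$ is also of type $A$. So if $I'$ is not of type $A$, its tip is $\be_{n-1}$ and it has a chart $y$ with last node $\be_0$. Then $y_i-y_{i+1}=\be_{n-i}$, which is the closed case.

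The case, and $\de$, are determined by $\be_0,x_1,x_2,x_3$. If $\be_0$ is adjacent to $\be_2$, then $\be_0=\de-x_1-x_2$. Otherwise $\{\be_0,\be_1,\be_2\}$ has type $A_3$, $B_3$, or $D_3^H$ with $H\neq\emptyset$, according as the case is open, $\be_0=\frac\de2-x_1$, or $\be_0=\de-2x_1$.

\np
{\it Step 2.} We cross one of $\be_0,\dots,\be_n$ and apply Step 1 to the new base.

Crossing $\be_i$ with $0<i<n$ preserves $\langle I\rangle$ and $\langle I'\rangle$ and interchanges $x_i$ and $x_{i+1}$. Crossing $\be_n$ preserves $\langle I\rangle$, applies a signed permutation to $x_{n-1},x_n$, and fixes $\be_0,x_1,x_2,x_3$. Neither crossing changes the case or $\de$. In the closed case, the same holds for $\be_0$ after exchanging the roles of $x$ and $y$.

In the open case, crossing $\be_0$ preserves $\langle I'\rangle$ and $\be_2,\dots,\be_n$. The set $\{x_0-x_2,\be_2,\dots,\be_n\}$ has tip $x_0-x_2$, joined to $\be_2$, and so has the chart $x_0,x_2,\dots,x_n$. Thus in the open case all crossings act by signed permutations of $x_0,\dots,x_n$, and the residue is finite.

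\np
{\it Step 3.} Suppose that, possibly after crossings within $N$, some proper connected subset of $N$ is not of type $A$. Enlarge it to a set $I$ of size $n$. Then $N=I\cup\{\be_0\}$ is in the closed case. Step 1, applied to $I$ and to $I'$, shows that a neighbor of $N$ is adjacent to none of $\be_3,\dots,\be_n$ and none of $\be_0,\dots,\be_{n-3}$. As $n\geq5$, the set $N$ is the whole base.

By Step 2, every base has the form \eqref{cb}. Moreover, either all bases or none use $x'_n$, and likewise for $\frac\de2-x_1'$. The corresponding simplices tile the space $\de=1$, so a hyperplane cutting none of them is a wall. It follows that $R\in\cC_n$.

In the remaining case, all proper connected subsets of $N$ are of type $A$ after any crossings within $N$. So the Cartan matrix of $N$ never changes, and it is $A_n^{(1)}$. Suppose that $N$ has a neighbor $\om$, adjacent to the middle one of five consecutive nodes $\ga_1,\dots,\ga_5$. The windows $\{\om,\ga_1,\dots,\ga_4\}$ and $\{\om,\ga_2,\dots,\ga_5\}$ are classical, so $\om$ is joined only to $\ga_3$ among these nodes, by a simple edge. This gives the Cartan matrix $E_6$. Hence $N$ is the whole base.
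\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

\np
\point {\bf Forms on finite residues.}
By \eqref{ax}, strongly orthogonal roots are orthogonal, and two simple roots are adjacent if and only if their product is negative. In a classical window not of type $A$ the $x_i$ are therefore pairwise orthogonal. Applying \eqref{ax} to $x_i\pm x_j$ shows that $2x_i$ is a root whenever $|x_i|$ is not maximal, and that the $2x_i$ with $|x_i|$ maximal are either all roots or all non-roots.

\np
On an exceptional residue the form is a multiple of the standard one. Indeed, each long root has the standard orthogonal hyperplane, which determines the form up to one scalar for each component of $\Phi$. When $\Phi$ is reducible, the two scalars are tied together by the strongly orthogonal roots $\mu+f$ and $\mu'+f$, where $\mu\in\Lambda_s$, $\mu'\in\Lambda_c$, and $(\mu,\mu')=-\frac12$.

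\begin{lemma}\label{closure}
Let $K_1\subsetneq K_2$ be finite irreducible GRSs of rank $5$ with the same form and a common base. Then both are classical, not of type $A$, and $K_2\setminus K_1$ consists of the $\pm2x_i$ with $|x_i|$ maximal.
\end{lemma}

\begin{proof}
Let $K_2$ be classical. Join $i$ and $j$ if $x_i+x_j$ or $x_i-x_j$ lies in $K_1$. This graph is connected, and \eqref{ax} makes it complete. This excludes type $A$. In the other types we may assume that $K_1$ contains all $x_i-x_j$. Having rank $5$, it contains one further root $x_i+x_j$, $2x_i$, or $x_i$, and then, by \eqref{ax}, all $\pm x_i\pm x_j$. If $K_2$ contains the $x_i$, then one of them is simple, and $K_1$ contains them all. The claim follows.

Suppose that $K_2$ is exceptional, with the standard form. Take $\ga\in K_2\setminus K_1$ of least norm, and write it as a shortest sum of elements of $K_1$. The summands have nonnegative products. If $\mu$ is one of them, then $\nu=\ga-\mu\in K_2$ and $|\ga|^2\geq|\mu|^2+|\nu|^2$. By the table, a long root is the sum of two shorter roots with negative product, so $\ga$ is not long. The inequality now forces $K_2=E_8/3A_1$ and $|\ga|^2=\frac32$. Thus $K_1$ contains $\Lambda$ and $f$. Being irreducible, it contains some $\lambda+f$ with $\lambda\in\Lambda$. Repeatedly adding elements of $\Lambda$ at an obtuse angle gives all of $\Lambda+f$, a contradiction.
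\end{proof}

\np
\point {\bf The core.}
By Theorem \ref{list} we may assume that $R$ has rank at least $6$. Suppose that $R$ has no exceptional residue. Then $R^\circ$ is finite classical, of type $A_n^{(1)}$, or in $\cC_n$. In the first two cases the windows show that the only possible non-primitive roots are the $\pm2x_i$ in type $B$, so the theorem holds.

\np
From now on $R$ has an exceptional residue. If it has an exceptional window, choose one, $E_l/J$, with $l$ maximal. Put $J$ in good position; for $l=7$ take $J=\{\al_2,\al_4\}$ or $\{\al_3,\al_5\}$, which are stable under the symmetry of $E_6$. If there is no exceptional window, then $R$ has a residue $E_6$, and we put $l=6$, $J=\emptyset$. Scale the form so that it is standard on the chosen residue.

\np
The {\it core} $S$ is the set of white nodes of $E_{l-1}$ if $l\geq7$, and of $D_4=\{\al_2,\dots,\al_5\}$ if $l=6$. A base is {\it cored} if it contains $S$ and, when $l=6$, at least two of $\al_2,\al_3,\al_5$ are adjacent to distinct nodes outside $S$. Let $M=\ZZ R$. A root $\eta$ is {\it regular} if $|\eta|^2=2$ and $(\eta,M)\subset\ZZ$.

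\begin{lemma}\label{near}
In a cored base, every neighbor $\eta$ of $S$ is regular. If $J\neq\emptyset$, then $S\cup\{\eta\}$ lies in an exceptional window.
\end{lemma}

\begin{proof}
Let $J=\emptyset$. Then $S\cup\{\eta\}$ is a classical window with tip $\eta$. Adding a neighbor attached to a different leaf of $S$ gives the Cartan matrix $E_6$. By Lemma \ref{e6}, $\eta$ lies in a residue $D_4$ with roots of norm $2$. In a base containing a base of this residue, every neighbor of it is the tip of a window $D_5^H$, and so has integral product with $\eta$.

Let $J\neq\emptyset$. For $l\geq7$, Proposition \ref{nbr} shows that $S\cup\{\eta\}$ has type $E_l/J$. For $l=6$ the core is a triangle. Together with $\eta$ and a second neighbor it forms a window which is not classical, hence is $E_6/\{\al_4\}$. In either case we may number the window so that $\eta=\al_l$ and $J$ is in good position. The form on the window is standard because it is standard on $S$. Thus $|\eta|^2=2$.

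Let $I$ be the set of white nodes of $D_{l-1}\subset E_l$. Its tip is $\eta=x_1-x_2$, with $|x_1|^2=1$. Let $\om$ be a neighbor of $I$. If $I\cup\{\om\}$ is classical, then $(\om,\eta)=-1$. If it is exceptional, then $R_I$ comes from a diagram of type $D$ with four white and at most three black nodes, and so contains a long root of this window. As $\eta$ has maximal norm in $R_I$, it is long there, and again $(\om,\eta)\in\ZZ$.
\end{proof}

\begin{proposition}\label{far}
In a cored base, every node $\om\notin S$ is regular, or is a leaf whose neighbor $\be\notin S$ is regular and satisfies
\begin{equation}\label{end}
\big(|\om|^2,(\om,\be)\big)=(1,-1)\quad\text{or}\quad(4,-2).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the distance $t$ from $\om$ to $S$, for all cored bases at once. Lemma \ref{near} is the case $t=1$. Let $t\geq2$, and let $\be$ be adjacent to $\om$ and at distance $t-1$. Choose a path $\be_2,\be_1,\be$ with $\be_1,\be_2$ at distance at most $t-2$.

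Crossing $\om$ fixes the nodes at distance at most $t-2$, and their products with all the other nodes. So the new base is cored, and $\be'=\be+c\om$ is at distance $t-1$. Neither $\be$ nor $\be'$ is a leaf, so both are regular. Hence
\[
(c\om,M)\subset\ZZ,\qquad c|\om|^2=-2(\om,\be)\in2\ZZ,\qquad c\in\{1,2\}.
\]
If $c=1$ and $|\om|^2=2$, then $\om$ is regular. Otherwise choose a window $Z$ containing $\be_2,\be_1,\be,\om$ and, if $\om$ is not a leaf, a second node $\om'$ adjacent to $\om$.

\np
{\it Case $c=1$, $|\om|^2\geq4$.} In an exceptional window, a white node of standard norm at most $1$ is joined to two black components or to the middle of a black $A_3$. There are at most two such nodes. Since $\be_2,\be_1,\be$ have at most half the norm of $\om$, the window $Z$ is classical. As $(\be+\om,\be)\leq0$, the vector $2\be+\om$ is a root. So $\om=2x_5$ and $\be=x_4-x_5$, and $\om'$ does not exist. Finally, $|x_4|^2=-(\be_1,\be)$ is an integer, whence $|x_4|^2=|x_5|^2=1$ and \eqref{end} holds.

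\np
{\it Case $c=2$.} Here $|\om|^2=-(\om,\be)$ is an integer, and the Cauchy--Schwarz inequality gives \eqref{end}. At this point we know that, in every cored base, all nodes at distance between $1$ and $t$ have norm $1$, $2$, or $4$.

Suppose that $\om'$ exists. Then $Z$ has a non-simple edge containing no leaf, so it is exceptional. By the table, non-orthogonal and non-proportional roots with norms in the ratio $2:1$ have standard norms $2$ and $1$. Thus the form on $Z$ is standard. The table also shows that $\om$ has a non-integral product with some root of $R_Z$, hence with $\om'$. So $(\om,\om')=-\frac12$ and $1\leq|\om'|^2<2$.

In particular, $\om'$ is neither regular nor in $S$. By induction, its distance from $S$ is at least $t$. Since $|\om+2\om'|^2>2$, crossing $\om'$ gives a cored base containing $\om+\om'$. This root has negative product with the long root $\be$, so $(\om',\be)=0$. It therefore lies outside $S$, at distance at most $t$. Its norm is $|\om'|^2$, so $|\om'|^2=1$.

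By the table, $Z$ has type $E_8/3A_1$ and $\om,\om'$ lie in different orbits in $\Lambda$. The nodes $\be_2,\be_1,\be$ have integral products with both, so they lie in $\Phi\cup\{\pm f\}$. Then every element of $Z$ lies in $f^\perp$ or in $\RR f$. This contradicts the connectedness of $Z$.
\end{proof}

\np
\point {\bf The superalgebra.}
Fix a cored base $B$. Replace $S$ by the full diagram $E_{l-1}$ or $D_4$ from which it comes. Keep the other nodes and their products, and make them orthogonal to $J$. Declare a leaf $\om\notin S$ of norm $1$ odd if $2\om\in R$, and declare all other nodes even. By Proposition \ref{far}, the result $\Gamma$ is the set of simple roots of a symmetrizable Kac--Moody superalgebra of the shape stated in the theorem. The white nodes of $R':=\Gamma/J$ have the same Gram matrix as $B$. We identify them with $B$.

\begin{proof}[\bf Proof of Theorem \ref{main1}]
We show that $R=R'$. Let $Z$ be a window of a common base of $R$ and $R'$. The form is positive definite on $\langle Z\rangle$, so $Z$ and $J$ lift to a diagram of finite type and $R'_Z$ is a finite GRS. The intersection $R_Z\cap R'_Z$ satisfies \eqref{ax} and has base $Z$.

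Suppose that $R_Z\neq R'_Z$. By Lemma \ref{closure}, both are classical with a common chart, and they differ precisely in the $\pm2x_i$ with $|x_i|$ maximal. Computing in $\Gamma$ gives $|x_i|^2=1/m_i$ for positive integers $m_i$ with $\sum(m_i-1)\leq|J|\leq3$. So one of $x_2,\dots,x_5$ has the maximal norm $1$. We have proved:
\begin{equation}\label{down}
\text{\it if $R$ and $R'$ differ on a window, they differ on the window minus its tip.}
\end{equation}

Next we show that they agree on all windows of $B$. Suppose that they differ on $Z=\{\be_1,\dots,\be_5\}$, and put $Z_0=Z\setminus\{\be_1\}$. They then differ on every window containing $Z_0$, so all these windows are classical.

If $\be_5=x_4+x_5$, then $2x_5=\be_5-\be_4$ lies in neither system. Then $|x_5|$ is maximal and there is no difference. So $\be_5$ is $x_5$ or $2x_5$. By Lemma \ref{tip}, the nodes $\be_3,\be_4,\be_5$ form a path attached to the rest of $B$ only at $\be_2$. Hence every window containing $\be_5$ contains $Z_0$ and is classical. If $J\neq\emptyset$, Lemma \ref{near} now gives $\be_4,\be_5\notin S$. In all cases $\be_4$ and $\be_5$ are orthogonal to $J$ in $\Gamma$, so $|x_5|^2=1$ is maximal. But by the construction of $\Gamma$, we have $2x_5\in R$ if and only if $2x_5\in R'$. This is a contradiction.

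Finally, suppose that $R$ and $R'$ agree on the windows of a common base. They then agree on all its residues of rank at most $5$. So each crossing gives a common base, on whose residues of rank at most $4$ they agree. By \eqref{down} they agree on its windows. By induction, $R$ and $R'$ have the same bases and the same multiples of simple roots. Therefore $R=R'$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

\np
By Proposition \ref{cl}, we may assume that $R$ has an exceptional residue. It then has one of rank $n$. Choose such a residue $K=E_l/J$ with $l$ maximal, and a base
\[
B=U\cup\{\eta,\om\},
\]
where $U$ is the set of white nodes of $E_{l-1}$, $\eta=\al_l$, and $J$ is in good position.

\begin{lemma}\label{two}
Up to the symmetry of $E_6$ when $l=6$, one of the following holds:
\begin{enumerate}
\item[(a)] $\om$ is not a neighbor of $U$, and $\{\al_{l-1},\eta,\om\}$ is a path of type $A_3$;
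\item[(b)] $l\leq7$, the node $\om$ is joined as in Proposition \ref{nbr} to $\al_1$ if $l=7$ and to $\al_2$ if $l=6$, and it is not adjacent to $\eta$.
\end{enumerate}
In each case, the assertion involving $\eta$ follows from the way $\om$ is attached to $U$.
\end{lemma}

\begin{proof}
Let $I$ be the set of white nodes of $D_{l-1}=E_l\setminus\{\al_1\}$. If $\om$ is not a neighbor of $U$, then it is adjacent only to the tip $\eta$ of $I$, and Lemma \ref{tip} gives (a). Otherwise we apply Proposition \ref{nbr}. By Lemma \ref{tip} for $I$, the node $\om$ is not joined to $\al_{l-1}$. This settles $l=8$.

Let $l=6$. If $\om$ is joined to $\al_2$, then Proposition \ref{nbr} for $I$ shows that it is not adjacent to $\eta$. If it is adjacent to $\al_1$, then it is not adjacent to $\eta$, since $B\setminus\{\al_2\}$ would be a cycle. The symmetry of $E_6$ then leads to (a).

Let $l=7$, with $\om$ joined to $\al_1$. Crossings within $U$ move $J$ around in $E_6$. Since $|J|\leq2$, no white node of $E_6$ is ever adjacent to both $\eta$ and $\om$. So these crossings do not affect whether $\eta$ and $\om$ are adjacent. In a position where $\al_2$ is white, an edge between them would make $B\setminus\{\al_2\}$ a cycle. This proves (b).
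\end{proof}

\np
Join $\om$ to $E_l$ as in the lemma. The resulting diagram $\Gamma$ is $E_{l+1}$ in case (a) with $l\leq7$, and is $E_l^{(1)}$ otherwise. Put $R'=(\Gamma/J)^\circ$, and identify its white nodes with $B$. From now on the form and all reflections are those of $R'$.

\np
A common base of $R$ and $R'$ carries a numbering by $\Gamma$, with some set of black nodes. We keep the names $J,U,\eta,\om$ for the corresponding parts. We call the base {\it matched} if $J\subset E_{l-1}$ and the two root sets agree on the residues of $U\cup\{\eta\}$ and $U\cup\{\om\}$. The base $B$ is matched.

\begin{lemma}\label{matched}
Crossing an element of $U$ in a matched base gives the same matched base in $R$ and $R'$. If $J$ is in good position, the same holds for crossing $\eta$ or $\om$, and these crossings are the reflections $s_\eta$ and $s_\om$.
\end{lemma}

\begin{proof}
The first assertion holds because the two residues do not change. Let $J$ be in good position. Then $\eta$ and $\om$ are orthogonal to $J$, so their crossings in $R'$ are reflections. By Lemma \ref{two}, the two root sets have the same Cartan matrix at this base, and hence the same crossings.

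Crossing $\eta$ preserves the residue of $U\cup\{\eta\}$. In case (a), the new node $\om+\eta$ is not a neighbor of $s_\eta U$, because $\{\al_{l-1},\eta,\om\}$ has type $A_3$. In case (b), both $\om$ and the node to which it is joined are unchanged, so Proposition \ref{nbr} identifies the residue of $s_\eta U\cup\{\om\}$.

Crossing $\om$ preserves the residue of $U\cup\{\om\}$. In both cases $s_\om\eta$ is adjacent to $s_\om\al_{l-1}=\al_{l-1}$. Proposition \ref{nbr} identifies the residue of $s_\om U\cup\{s_\om\eta\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Let $\mathcal U$ be the set of bases obtained from $B$ by crossings within $U$. Let $G$ be the group generated by the reflections $s_\eta,s_\om$ of all members of $\mathcal U$ in good position. By Lemma \ref{matched} and induction on word length, for every $g\in G$ the bases in $g\,\mathcal U$ are matched, and are connected to $B$ by crossings common to $R$ and $R'$. Consequently:
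\begin{equation}\label{sep}
\begin{gathered}
\text{\it a root of $R$ or of $R'$ which is positive for some $gB$}\\
\text{\it and negative for another belongs to both $R$ and $R'$.}
\end{gathered}
\end{equation}

\np
We determine a large part of $G$. Grade $K$ by the coefficient of $\eta$. The roots of $E_l$ of degree one form a single $W(E_{l-1})$-orbit. So every long root of $K$ of degree one is the node $\eta$ of a member of $\mathcal U$ with $J\subset E_{l-2}$, and we may assume that $J$ is in good position. The reflections in these roots generate $W(\Phi')$, where $\Phi'$ is the union of the components of $\Phi$ not contained in $\langle U\rangle$. For $E_7/2A_1$, the positions $\{\al_3,\al_5\}$ and $\{\al_2,\al_5\}$ give $\eta\in D_4$ and $\eta=\pm2f$ respectively. Thus $\Phi'=\Phi$, except for $K=E_8/3A_1$, where $\Phi'=D_4$.

\np
Suppose that $\Gamma=E_{l+1}$. Then $G$ is finite, and it fixes no nonzero vector because $\Phi$ and $\om$ span $V$. The $G$-orbit of any root therefore sums to zero. So every root of $R$ changes sign between two of the finitely many bases $gB$. This makes $R$ finite, contrary to our assumption.

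\np
Hence $\Gamma=E_l^{(1)}$. Let $\de$ be its null root. For $l=8$ we have $\om=\de-\theta$, where $\theta\in\Phi'$ is the highest root. For $l\leq7$, the nodes $\om$ of the members of $\mathcal U$ in good position are all the roots $\de-\rho$ with $\rho\in\Phi$ of degree one. This is seen as for $\eta$, using the positions $\{\al_3,\al_5\}$ and $\{\al_2,\al_3\}$ for $E_7/2A_1$. Thus $G$ contains the affine Weyl group of $\Phi'$, and in particular the translations
\[
\ga\mapsto\ga+(\ga,\rho)\de,\qquad\rho\in\ZZ\Phi'.
\]
By \eqref{sep}, the sets $R$ and $R'$ coincide outside $\Phi'^\perp$.

For $\rho\in\Phi'$ and all large $k$, the roots $\rho+k\de$ are positive for $B$. Only finitely many roots change sign between two bases. So $\de$ has nonnegative coordinates in every base of $R$. In particular, $\de$ does not lie in the span of any finite residue, and no multiple of it is a root. If $\Phi'=\Phi$, then $\Phi'^\perp=\RR\de$ and $R=R'$.

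\np
It remains to treat $K=E_8/3A_1$, where $\Phi'^\perp=\langle f,\de\rangle$. The roots of $R'$ in this plane are the primitive vectors $tf+k\de$ with $|t|\in\{1,2\}$. Let $\ga=tf+k\de\in R$. Choose a base containing $\ga$ and a node $\be$ adjacent to it. Since $\de\notin\langle\be,\ga\rangle$, the roots $\be$ and $\be+\ga$ lie outside $\Phi'^\perp$, hence in $R'$. The table gives $|t|\leq2$. Thus $R\subset R'$.

The hyperplanes of $R$ are therefore locally finite in the affine space $\de=1$, and the regions into which they cut it correspond to the bases. So every subspace spanned by roots and not containing $\de$ meets $R$ in a finite residue.

Let $\ga=tf+k\de$ be primitive, with $t\in\{1,2\}$. Choose $\mu,\mu'\in\Lambda$ with $(\mu,\mu')=\frac12$. The four roots
\[
f+\mu+k\de,\qquad(t-1)f-\mu,\qquad-(f+\mu'+k\de),\qquad\mu'-(t-1)f
\]
of $R$ have sum zero and span a three-dimensional space not containing $\de$. This residue lies in a window, so it consists of the primitive roots of a finite GRS. The sum of the first and the last root is not a multiple of a root, because $\mu+\mu'$ has norm $3$. By the two-out-of-three rule, the sum $\ga$ of the first two is a multiple of a root. Being primitive, it lies in $R$. Hence $R=R'$.
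\end{proof}

\section{Examples of rank five}\label{five}

\np
The bound in Theorem \ref{main2} cannot be lowered, for two independent reasons.

\np
\point
Consider the generalized Cartan matrix whose diagram is a $5$-cycle with exactly one double edge. Its subdiagrams with four nodes have types $A_4$, $B_4$, $C_4$, $F_4$, and it is neither finite nor affine. Its real roots form a $4$-spherical root set whose Tits cone is not a half-space.

\np
\point
There are also additional affine examples. In coordinates with $e_1,e_2,e_3$ orthonormal and orthogonal to $f$, where $|f|^2=\frac12$, we have
\[
K=E_7/A_3=\{\pm e_i\pm e_j,\ \pm e_i,\ \tfrac12(\pm e_1\pm e_2\pm e_3)\pm f,\ \pm2f\},
\]
and $E_7^{(1)}/A_3=K+\ZZ\de$.

\begin{proposition}
Deleting any set of pairs $\pm(2f+k\de)$ from $K+\ZZ\de$ leaves an irreducible $4$-spherical root set whose Tits cone is a half-space.
\end{proposition}

\begin{proof}
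By the symmetry $f\mapsto-f$, it suffices to consider a base $B$ containing $\al=2f+k\de$. A node adjacent to $\al$ has the form $\mu-f+j\de$, with $\mu=\frac12(\pm e_1\pm e_2\pm e_3)$. Two such nodes have nonpositive product only if their vectors $\mu$ are opposite. Their sum with $\al$ would then lie in $\RR\de$, which is impossible. So $\al$ is a leaf, and crossing it replaces its neighbor $\be$ by $\be+\al$.

The union of the two alcoves separated by $\al$ is therefore the simplex with walls $(B\setminus\{\al\})\cup\{\be+\al\}$. These roots again form a basis of the root lattice. No alcove has two parallel walls, so these mergers can be carried out independently. The resulting bounded simplices tile the space $\de=1$ and give the bases of the smaller root set.
\end{proof}

\np
This yields uncountably many inequivalent root sets, so all but countably many are not Kostant root systems. They have at least $17$ parallel classes of hyperplanes, whereas the members of $\cC_4$ have at most $16$.

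\end{document}
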